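\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\q}{{\vec q}}
\newcommand{\p}{{\vec p}}
\newcommand{\s}{{\vec s}}
\newcommand{\hM}{{\hat M}}
\newcommand{\Eth}{{E_{\rm th}}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cP}{{\cal P}}
\newcommand{\pa}{\partial}

\begin{document}
\title{On Gevrey and Analytic Integrals\\ of the $n$--Centre Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a result of Knauf and Taimanov, above a threshold energy the
$n$--centre problem is integrable in every Gevrey class $g>1$, but for
centres spanning $\bR^3$ it is not analytically integrable.

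We give short proofs of both statements. The first uses no asymptotic
scattering data and no long-time estimates for derivatives of the flow.
The second counts orders of vanishing, and covers all non-collinear
configurations of $n\geq3$ centres.
\end{abstract}

\section{Introduction}

Smooth integrability is compatible with positive topological entropy.
Bolsinov and Taimanov \cite{BT} discovered this for a geodesic flow, and
Knauf and Taimanov \cite{KT} found the same phenomenon in the
$n$--centre problem. The purpose of this note is to derive the theorems
of \cite{KT} by elementary means.

Let $d=2$ or $3$. Distinct centres $\s_1,\ldots,\s_n\in\bR^d$ with
strengths $Z_k\neq0$ define the Hamiltonian function
\[H(\p,\q)=\tfrac12\|\p\|^2+V(\q),\qquad
V(\q)=-\sum_{k=1}^n\frac{Z_k}{\|\q-\s_k\|}\]
on $T^*\hM$, where $\hM:=\bR^d\setminus\{\s_1,\ldots,\s_n\}$.
Regularizing collisions, one gets a Hamiltonian system $(P,\omega,H)$
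with complete flow $\Phi$ and energy surfaces $\Sigma_E:=H^{-1}(E)$.
Functions are called {\em independent} if their differentials are
linearly independent almost everywhere.

The background of \cite{KT} is as follows.
\begin{itemize}
\item
One centre and two centres give the classical integrable problems of
Kepler and Euler.
\item
In the plane, with $n\geq3$ attracting centres and $E>0$, every analytic
integral on $\Sigma_E$ is constant (Bolotin \cite{Bo}).
\item
In space, positivity of the entropy for $n\geq3$ is due to Bolotin and
Negrini \cite{BN} and to Knauf \cite{Kn}. The latter paper describes all
bounded orbits above a threshold energy $\Eth$.
\end{itemize}
As in \cite{KT} we assume throughout that either $d=2$, all $Z_k>0$ and
$\Eth=0$, or that $d=3$, the centres are {\em non-collinear} (no three
on a line) and $\Eth$ is the threshold of \cite{Kn}. We prove:
{\sl
\begin{itemize}
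\item
For every $g>1$ there are $d-1$ integrals of Gevrey class $g$ on $P$
which are in involution and are independent on every $\Sigma_E$ with
$E>\Eth$ ({\bf Thm.~\ref{thm:gev}}).
\item
For $d=3$, $n\geq3$ and $E>\Eth$, no two real-analytic integrals on
$\Sigma_E$ are independent ({\bf Thm.~\ref{thm:ana}}).
\end{itemize}}

The integrals of \cite[Thm.~1]{KT} are asymptotic momenta, damped by a
double exponential of the time delay. Their regularity is deduced from
analyticity of the M\o ller transformations and from long-time bounds on
all derivatives of the flow. Here we cut the set of scattering orbits
into disjoint flow tubes, put commuting bump functions on each tube, and
add them with small coefficients. Thus we prove the integrability
theorem with other integrals than those of \cite{KT}. Some change is
necessary, because the functions written down there do not commute in
general (Remark~\ref{rem:bracket}).

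Filling disjoint Darboux charts with commuting bump functions is a known
device, see Fomenko \cite{Fo} and Bolsinov and Jovanovi\'c \cite{BJ}.
Flat factors were used to make integrals smooth in \cite{Bu,BT}. What we
add is that the device applies to the space of scattering orbits, within
a Gevrey class, and on all energy surfaces at once.

Nonexistence of an analytic pair is stated in \cite[Thm.~2]{KT} for
centres spanning $\bR^3$ and energies above a possibly larger threshold.
(The announcement \cite{KT0} omits these restrictions, but only sketches
an argument.) The proof there triangulates the singular set and uses
expansion rates and the regularity of the invariant laminations. Ours
needs only Taylor's formula and linear algebra at periodic points. It
combines Moser's idea that an integral must be degenerate along a
horseshoe \cite[Ch.~III]{Mo} with an inequality of the kind behind
Ziglin's lemma \cite{Zi}. Related obstructions were obtained by Cresson
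\cite{Cr} under non-resonance conditions, and by Liu, Liu and Zhang
\cite{LLZ}, who show that analytically Liouville integrable geodesic
flows on closed manifolds have zero entropy. We assume neither
non-resonance nor involution.

\section{Known Dynamical Results}\label{sec:known}

The smooth extension $(P,\omega,H)$ is constructed in
\cite[Thm.~5.1]{Kn}. It adds to $T^*\hM$ a copy of $\bR\times S^{d-1}$
for each attracting centre. Orbits meet these collision states at
isolated times, collision-free orbits are dense, and $\q$ is continuous
on $P$.

Let $b^\pm$ be the set of $x\in P$ for which $\q(\Phi_t x)$ stays bounded
as $t\to\pm\infty$. The bounded states of energy $E$ and the scattering
states are
\[b_E:=b^+\cap b^-\cap\Sigma_E,\qquad
s:=\{H>0\}\setminus(b^+\cup b^-).\]
We use two earlier results, both of which are also inputs of \cite{KT}.
See \cite[Lemma~12.2, Thm.~12.8]{Kn}, and \cite{KK} for the planar
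problem. Let $E>\Eth$.
\begin{itemize}
\item[(A)]
$E$ is a regular value of $H$, and $b_E$ has Liouville measure zero in
$\Sigma_E$.
\item[(B)]
For $d=3$ and $n\geq3$ there is a four-dimensional section
$\cH_E\subset\Sigma_E$, transversal to the flow and met by all orbits in
$b_E$. The set $\Lambda:=b_E\cap\cH_E$ is hyperbolic for the Poincar\'e
map $\cP$, with two-dimensional stable and unstable spaces, and
$\cP|_\Lambda$ is topologically conjugate to the shift on
$\{(k_i)\in\{1,\ldots,n\}^\bZ\mid k_{i+1}\neq k_i\mbox{ for all }i\}$.
\end{itemize}
Theorem~\ref{thm:gev} uses only (A), through its standard consequence
\begin{equation}\label{full}
\Sigma_E\setminus s\mbox{ has measure zero in }\Sigma_E\qquad(E>\Eth).
\end{equation}
Indeed, the set $Y$ of $x\in\Sigma_E$ with $\|\q(\Phi_tx)\|\leq r$ for
all $t\geq0$ has finite measure, at most a constant times
$\int_{\|\q\|\leq r}|E-V|^{(d-2)/2}\,d\q$. The sets $\Phi_j(Y)$,
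$j=0,1,\ldots$, decrease and have the same measure, and their
intersection lies in $b_E$. So $Y$ is a null set. Hence so is
$b^+\cap\Sigma_E$, and likewise $b^-\cap\Sigma_E$.

\section{Analytic Coordinates}

Gevrey classes on $P$ refer to the following analytic structure (compare
\cite[Prop.~1]{KT}).

\begin{proposition}\label{prop:ana}
The real-analytic structure of $T^*\hM$ has a unique extension to $P$
for which $\omega$, $H$ and $\Phi$ are real-analytic.
\end{proposition}
{\bf Proof.}
We claim that $\Phi$ is analytic near $(t,x)$ whenever $x$ and $\Phi_tx$
lie in $T^*\hM$. By composition it suffices to treat a short arc through
one collision, at $\s_k$ say. The Kustaanheimo--Stiefel transformation
\cite{KS}, \cite[Sect.~3]{Kn} (Levi-Civita's for $d=2$) sets
$\q=\s_k+\pi(\xi)$, with $\pi$ quadratic and $\|\pi(\xi)\|=\|\xi\|^2$,
and $dt=\|\xi\|^2d\sigma$. It lifts the motion of energy $E$ to the flow
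of
\[\tfrac18\|\eta\|^2+\|\xi\|^2\big(W(\s_k+\pi(\xi))-E\big)-Z_k,\qquad
W(\q):=V(\q)+\frac{Z_k}{\|\q-\s_k\|}.\]
This function is analytic in $(\eta,\xi,E)$, also at $\xi=0$. At both
ends of the arc $\xi\neq0$. So we can analytically lift the initial
point, solve $t=\int\|\xi\|^2d\sigma$ for the final value of $\sigma$,
and project. The result equals $\Phi_tx$ on collision-free arcs, and by
continuity on all nearby arcs. This proves the claim.

The images of the maps $\Phi_t|_{T^*\hM}$, $t\in\bR$, cover $P$. By the
claim these maps form an analytic atlas in which $\Phi$ is analytic, and
$\omega$ and $H$ keep their usual form. Any structure with the required
properties contains this atlas.
\hfill$\Box$

\medskip
Along a scattering orbit a flow box can be continued for all times.

\begin{proposition}\label{prop:box}
Every $x\in s$ has an invariant open neighbourhood $U\subset s$ with an
analytic diffeomorphism $(t,z):U\to\bR\times D$, where
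$z=(z_0,\ldots,z_{2d-2})$ and $D\subset\bR^{2d-1}$ is open, such that
\begin{enumerate}
\item
the flow is translation in $t$, and
\begin{equation}\label{darboux}
H=z_0-z_1,\qquad
\omega=dt\wedge dH+\sum_{k=1}^{d-1}dz_{2k-1}\wedge dz_{2k};
\end{equation}
\item
$z^{-1}(K)$ is closed in $P$ for every compact $K\subset D$.
\end{enumerate}
\end{proposition}
{\bf Proof.}
Put $E:=H(x)>0$. For $R$ large,
\begin{equation}\label{virial}
\frac{d^2}{dt^2}\|\q\|^2=4(H-V)-2\langle\q,\nabla V\rangle\geq E
\qquad\mbox{if }\|\q\|\geq R,\ H>E/2.
\end{equation}
At some time $t_+$ the orbit of $x$ has $\|\q\|>R$ and
$\frac{d}{dt}\|\q\|>0$. The same then holds for nearby orbits, and by
(\ref{virial}) they satisfy $\|\q\|^2\geq R^2+\frac E2(t-t_+)^2$ for
$t\geq t_+$. Arguing likewise in the past, we find a neighbourhood
$N\subset s$ of $x$ with
\begin{equation}\label{escape}
\|\q(\Phi_ty)\|\to\infty\quad\mbox{as }|t|\to\infty,
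\mbox{ uniformly in }y\in N.
\end{equation}

As $x$ is not an equilibrium, $dH(x)\neq0$. By Darboux's theorem, $H$ is
one of a system of canonical coordinates $t,H,z_1,\ldots,z_{2d-2}$ near
$x$, with $t(x)=0$ and $\omega$ as in (\ref{darboux}). They can be taken
analytic, since their construction \cite[\S43]{Ar} uses only flows and
implicit functions. Set $z_0:=H+z_1$, let $S\subset N$ be a small
neighbourhood of $x$ in $\{t=0\}$, and let $D:=z(S)$.

The map $\bR\times S\to P$, $(t,y)\mapsto\Phi_ty$, is a local analytic
diffeomorphism. It is injective if $S$ is small enough. Otherwise
$\Phi_{t_j}y_j=y_j'$ for some $t_j\neq0$ and $y_j,y_j'\to x$ in $S$. The
$|t_j|$ are bounded by (\ref{escape}), and bounded away from zero by
transversality, so $x$ would be periodic.

The image $U$ of this map therefore carries coordinates $(t,z)$. As the
flow preserves $H$ and $\omega$, (\ref{darboux}) holds on all of $U$.
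By (\ref{escape}) the map is proper on $\bR\times S'$ for compact
$S'\subset S$, which gives assertion~2.
\hfill$\Box$

\medskip
We use $z_0$ in place of $H$ for the following reason. Call a set
$\{z_i={\rm const}\}\subset U$ a {\em wall}. On $U\cap\Sigma_E$ the
functions $t,z_1,\ldots,z_{2d-2}$ are coordinates, and $z_0=E+z_1$. Hence
\begin{equation}\label{wall}
\mbox{every wall meets every }\Sigma_E\mbox{ in a null set of }\Sigma_E.
\end{equation}

\section{Commuting Gevrey Integrals}

\begin{definition}
A smooth function $f$ on an analytic manifold $M$ belongs to the
{\em Gevrey class} $G_g(M)$, $g\geq1$, if on each compact subset of an
analytic chart $|\pa^\alpha f|\leq C^{|\alpha|+1}(\alpha!)^g$ for some
$C$ and all multi-indices $\alpha$.
\end{definition}
This condition is local, and it is preserved by products and by analytic
substitutions. For these facts and the next example see
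\cite[Ch.~1]{Ro}.

\begin{example}\label{ex}
For $h>1$ let $\psi(x):=\exp(-x^{-1/(h-1)})$ if $x>0$, and $\psi(x):=0$
otherwise. Then $\psi\in G_h(\bR)$. For $a<b$ the function
$\psi((x-a)(b-x))$ is thus of class $h$. It is positive precisely on
$(a,b)$, and its only critical point there is the midpoint.
\end{example}

\begin{theorem}\label{thm:gev}
For every $g>1$ there are $f_1,\ldots,f_{d-1}\in G_g(P)$ such that
$H,f_1,\ldots,f_{d-1}$ are in involution and, for each $E>\Eth$, have
linearly independent differentials at almost every point of $\Sigma_E$.
In particular they are independent on $\{H>\Eth\}$.
\end{theorem}
{\bf Proof.}\\
{\bf 1)} {\em Decomposition into tubes.}
A {\em tube} is a set $T=z^{-1}(B)$, where $z$ is as in
Proposition~\ref{prop:box} and $B$ is an open axis-parallel cube with
$\overline B\subset D$. By assertion~2 its closure in $P$ is
$z^{-1}(\overline B)$, so its boundary lies in finitely many walls.

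Cover $s$ by countably many tubes $T_1',T_2',\ldots$ The sets
\[T_i'\setminus\big(\overline{T_1'}\cup\ldots\cup\overline{T_{i-1}'}\big)\]
are disjoint, open and invariant, and they cover $s$ up to countably many
walls. In the chart of $T_i'$ the $i$th set is $z^{-1}(O_i)$, with $O_i$
open and bounded. Now $O_i$ is the union of the maximal closed dyadic
cubes contained in it, and these have disjoint interiors. The tubes over
all these interiors form a disjoint family $T_1,T_2,\ldots$, which still
covers $s$ up to countably many walls. By (\ref{full}) and (\ref{wall}),
$\bigcup_jT_j$ has full measure in every $\Sigma_E$ with $E>\Eth$.
\\[2mm]
{\bf 2)} {\em Integrals on one tube.}
Let $T=z^{-1}\big(\prod_i(a_i,b_i)\big)$. Fix $h\in(1,g)$ and put
$\chi_i:=\psi((z_i-a_i)(b_i-z_i))$ with $\psi$ from Example~\ref{ex}.
For $d=3$ define on $U$
\[u:=\chi_0\chi_1\chi_2,\qquad v:=\chi_3\chi_4,\qquad
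\varphi_1:=uv,\qquad\varphi_2:=uv^2.\]
The function $u$ depends only on $(H,z_1,z_2)$, and $v$ only on
$(z_3,z_4)$. By (\ref{darboux}), $H,u,v$ are in involution, and hence so
are $H,\varphi_1,\varphi_2$.

The $\varphi_k$ vanish outside $T$, and the closure of $T$ in $P$ lies in
$U$. Extended by zero, they therefore belong to $G_h(P)$. Being
nonnegative, they have $d\varphi_k=0$ outside $T$. Inside $T$, in the
coordinates $t,H,z_1,\ldots,z_4$,
\[\det\frac{\pa(\varphi_1,\varphi_2)}{\pa(z_2,z_4)}
=uv^2\,\frac{\pa u}{\pa z_2}\,\frac{\pa v}{\pa z_4}\]
vanishes only on the walls $z_i=(a_i+b_i)/2$, $i=2,4$. Off these walls
$dH,d\varphi_1,d\varphi_2$ are linearly independent in $T$. For $d=2$ the
same holds with the single function $\varphi_1:=u$ and its derivative
$\pa u/\pa z_2$.
\\[2mm]
{\bf 3)} {\em Summation.}
Let $\varphi_{k,j}$ be the functions belonging to $T_j$. By
Proposition~\ref{prop:sum} below there are $\varepsilon_{k,j}>0$ such
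that
\[f_k:=\sum_j\varepsilon_{k,j}\,\varphi_{k,j}\]
lies in $G_g(P)$ and may be differentiated term by term. Thus
$df_k=\varepsilon_{k,j}\,d\varphi_{k,j}$ on $T_j$, and $df_k=0$ outside
$\bigcup_jT_j$. So all Poisson brackets vanish on $P$. Independence on
each $\Sigma_E$ follows from 1), 2) and (\ref{wall}), and on
$\{H>\Eth\}$ it then follows from Fubini's theorem.
\hfill$\Box$

\begin{proposition}\label{prop:sum}
Let $1\leq h<g$ and $\phi_1,\phi_2,\ldots\in G_h(P)$. For suitable
$\varepsilon_j>0$ the series $\sum_j\varepsilon_j\phi_j$ converges in
$C^\infty(P)$ to an element of $G_g(P)$.
\end{proposition}
{\bf Proof.}
Take compact coordinate balls $K_1,K_2,\ldots$ whose interiors cover $P$,
and set
\[\|\phi\|_i:=\sup_\alpha\,(\alpha!)^{-g}\max_{K_i}|\pa^\alpha\phi|.\]
This is finite for $\phi\in G_h(P)$, because
$C^{|\alpha|}(\alpha!)^{h-g}$ is bounded for every $C$. Choose
$\varepsilon_j>0$ with $\varepsilon_j\|\phi_j\|_i\leq2^{-j}$ for all
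$i\leq j$. Then $\sum_j\varepsilon_j\|\phi_j\|_i<\infty$ for every $i$.
\hfill$\Box$

\begin{remark}\label{rem:bracket}
We explain why the integrals of \cite{KT} have been replaced; nothing
else depends on this remark. They have the form $p_k^+F$, $k=1,2$. Here
$\p^{\,+}$ is the outgoing momentum, and $F$ is a positive smooth
function of the time delay on $s$ and is zero elsewhere.

For simplicity take $d=3$, $n\geq3$ and $\sum_kZ_k=0$. The outgoing
asymptotes $\q^{\,+}+t\p^{\,+}$ then give global canonical coordinates
$(\p^{\,+},\q^{\,+})\in(\bR^3\setminus\{0\})\times\bR^3$ on
$\{H>0\}\setminus b^+$, see \cite[Sect.~6]{Kn}. On $s$
\[\{p_1^+F,p_2^+F\}=\pm F\Big(p_2^+\frac{\pa F}{\pa q_1^+}
-p_1^+\frac{\pa F}{\pa q_2^+}\Big).\]
Since $\Lambda$ is totally disconnected, its unstable manifolds contain
a point of $b^-\setminus b^+$. After rotating the configuration we may
assume $(p_1^+,p_2^+)\neq0$ there. From this point move $\q^{\,+}$ along
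the line with direction $(p_2^+,-p_1^+,0)$. The angular momentum
$\q^{\,+}\times\p^{\,+}$ becomes arbitrarily large. On orbits of the
given energy which visit $\|\q\|\leq R$ it is bounded, by (\ref{virial})
and because the torque is $O(\|\q\|^{-2})$. So distant points of the line
have orbits avoiding this ball, and lie in $s$.

If the $p_k^+F$ were continuous and in involution, then along the line
$F$ would be continuous, locally constant where positive, zero at the
start and positive far away. This is impossible.
\end{remark}

\section{Nonexistence of Two Analytic Integrals}

Let $d=3$, $n\geq3$ and $E>\Eth$. The shift in (B) is then an infinite
mixing subshift of finite type. So some $x_0\in\Lambda$ has a dense
orbit, periodic points are dense in $\Lambda$, and each periodic point
has a homoclinic point in $\Lambda$, obtained by altering a finite block
of its symbol sequence.

For a smooth function or differential form $f$ on $\cH_E$ let
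$\nu(f)\in\{0,1,\ldots,\infty\}$ be its order of vanishing at $x_0$. Let
$\cI$ be the algebra of restrictions to $\cH_E$ of smooth integrals on
$\Sigma_E$, and $\cI_m:=\{J\in\cI\mid\nu(J)\geq m\}$. We first observe
that in each degree there is, up to a factor, at most one leading term.

\begin{proposition}\label{prop:lead}
$\dim(\cI_m/\cI_{m+1})\leq1$ for all $m\geq0$.
\end{proposition}
{\bf Proof.}
The case $m=0$ is clear, so let $m\geq1$ and $J_1,J_2\in\cI_m$. Being
$\cP$--invariant, the $J_i$ vanish to order at least $m$ along the orbit
of $x_0$, and hence on all of $\Lambda$. Thus for $x\in\Lambda$ the
derivatives $D^mJ_i(x)$ are well-defined symmetric $m$--linear forms on
$T_x\cH_E$. We must show that they are linearly dependent at $x_0$. This
is a closed condition on $x$, so it suffices to check it at periodic
points.

Let $\cP^r(x)=x$ and $A:=D\cP^r(x)$, with hyperbolic splitting
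$T_x\cH_E=E^s\oplus E^u$. Both forms are $A$--invariant, and so is their
common kernel
\[L:=\{w\in T_x\cH_E\mid D^mJ_i(x)(w,\cdot,\ldots,\cdot)=0
\mbox{ for }i=1,2\}.\]
Choose $y\in\Lambda\setminus\{x\}$ with $y_j:=\cP^{rj}(y)\to x$ as
$j\to\pm\infty$. For large $j$ the point $y_j$ lies on the local stable
manifold of $x$. So, in a chart, the unit vectors $(y_j-x)/\|y_j-x\|$
have a limit point $w\in E^s$. Each partial derivative of $J_i$ of order
$m-1$ vanishes at $x$ and at all $y_j$, so its differential at $x$
annihilates $w$. This means $w\in L$. Letting $j\to-\infty$ we find a
nonzero vector in $L\cap E^u$ as well.

Our two forms descend to the quotient $T_x\cH_E/L$. It is spanned by the
images of $E^s$ and $E^u$, each of dimension at most one. If the quotient
has dimension at most one, any two $m$--linear forms on it are dependent.
Otherwise $A$ acts on it by $(\xi,\eta)\mapsto(\lambda\xi,\mu\eta)$ with
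$0<|\lambda|<1<|\mu|$. The monomial $\xi^a\eta^{m-a}$ is multiplied by
$\lambda^a\mu^{m-a}$, which equals $1$ for at most one $a$. So any two
invariant symmetric forms are dependent.
\hfill$\Box$

\medskip
On the other hand, the polynomials in two independent analytic integrals
would produce too many leading terms.

\begin{theorem}\label{thm:ana}
Let $d=3$, let the $n\geq3$ centres be non-collinear, and let $E>\Eth$.
For any two smooth integrals $I_1,I_2:\Sigma_E\to\bR$ the form
$dI_1\wedge dI_2$ vanishes to infinite order on $b_E$. In particular
there is no pair of independent real-analytic integrals on $\Sigma_E$.
\end{theorem}
{\bf Proof.}
Restrict $I:=(I_1,I_2)$ to $\cH_E$ and suppose that
$c:=\nu(dI_1\wedge dI_2)$ is finite. For a polynomial $Q$ in two
variables
\begin{align*}
d(Q(I))\wedge dI_2&=(\pa_1Q)(I)\,dI_1\wedge dI_2,\\
dI_1\wedge d(Q(I))&=(\pa_2Q)(I)\,dI_1\wedge dI_2.
\end{align*}
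The left hand sides vanish to order at least $\nu(Q(I))-1$. Therefore
\[\nu(Q(I))\leq\nu\big((\pa_iQ)(I)\big)+c+1\qquad(i=1,2).\]
Nonzero constants have order zero, and a nonconstant $Q$ has a nonzero
partial derivative. By induction on the degree,
\[\nu(Q(I))\leq(c+1)\deg Q\qquad(Q\neq0).\]
So $Q\mapsto Q(I)$ embeds the polynomials of degree at most $\ell$ into
$\cI/\cI_{(c+1)\ell+1}$. Proposition~\ref{prop:lead} now gives
\[\tfrac12(\ell+1)(\ell+2)\leq(c+1)\ell+1,\]
which is false for large $\ell$. Hence $c=\infty$.

In a flow box at $x_0$ the $I_k$ do not depend on time. So
$dI_1\wedge dI_2$ vanishes to infinite order at $x_0$ also as a form on
$\Sigma_E$. The same then holds on the orbit of $x_0$ and on its closure
$b_E$. If the $I_k$ are analytic, the form is zero on a neighbourhood of
$b_E$, which has positive measure.
\hfill$\Box$

\begin{remark}
Like \cite[Thm.~2]{KT}, this is a statement about pairs of integrals.
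Property (B) alone cannot exclude a single one: the product of a planar
horseshoe with the saddle $(\xi,\eta)\mapsto(\xi/2,2\eta)$ preserves
$\xi\eta$.
\end{remark}

\end{document}
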